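\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Tunneling Dynamics Among Many Atomic Bright Solitons in the Presence of Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the atom exchange among any number $n$ of bright solitons in an attractive one-dimensional Bose-Einstein condensate, without assuming a pure soliton state. Suppose that $N_r$ of the $N$ atoms do not belong to the solitons. We prove that the fraction of atoms on either side of any point follows an explicit $n$-soliton formula to within $\sqrt{N_r/N}$ at all times. The wave function stays within $(\sqrt{n+1}+\sqrt n)\sqrt{N_r}$ of the $n$-soliton solution in the $L^2$ norm, and this growth with $n$ is optimal. Neither bound requires weak radiation, weak overlap, or any condition on amplitudes and velocities. Furthermore, we show that the tunneling amplitude of an $n$-soliton bound state is given exactly by a convex minimization problem. The extreme populations can occur at relative phases other than $0$ and $\pi$. These results yield rigorous conditions under which tunneling stays visible forever, or is never visible.
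\end{abstract}
\maketitle

\section{Introduction}

Bright solitons collide like particles, but their interaction depends on their relative phase \cite{ZS,Gordon}. This wave character has been seen in collisions of atomic solitons \cite{Nguyen}, and soliton bound states have been created by quenching the scattering length \cite{Luo}. Zhao, Ling, Yang and Yang interpreted the breathing of a two-soliton bound state as Josephson-type tunneling in a self-induced double well \cite{Zhao}. They calculated the exchanged atom number from the exact two-soliton solution, and used it to define a critical distance and a phase diagram. Tunneling of soliton pairs was later studied in two-component condensates \cite{Qin}. Two difficulties remain in this description. Firstly, with three or more solitons several phases beat together, and the extreme populations are no longer evident. In fiber optics the analogous worst case over phases has been treated by sampling the phases and by tail approximations \cite{Span}, while the sharp bound of \cite{Bertola} concerns the global peak amplitude. Secondly, a prepared condensate is never an exact multi-soliton, since it contains radiation. Long-time asymptotics describe the effect of radiation for generic data as $t\to\infty$ \cite{BJM,Huang}. For all times, stability has been proved by B\"acklund and dressing transformations \cite{MP,CP,KT}. The strongest such result that we know is due to Koch and Tataru \cite{KT}. It states that data sufficiently close to an $n$-soliton in $H^s$, $s>-1/2$, remain comparably close to some $n$-soliton solution. The constants are not explicit, and they are uniform for spectral parameters in a compact set. Such statements cannot decide whether a given exchange of atoms survives in a given condensate.

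In this paper, we address both difficulties. We show that the two-soliton formula of \cite{Zhao} is a special case of a law for every localized condensate containing solitons. The law holds at all times, with an explicit error that depends only on the radiation fraction, Eq.~(\ref{frac}). We also bound the error of the full wave function, Eq.~(\ref{L2}). In the $L^2$ norm this goes beyond \cite{KT}, since the radiation may be arbitrarily large and the constant is explicit and independent of the spectral parameters. We then determine the exact tunneling amplitude for any number of bound solitons, Eqs.~(\ref{Phi}) and (\ref{env}). Our main tool is to write the atom numbers as Hardy space norms of Jost functions, so that the multi-soliton becomes an orthogonal projection. Hardy spaces are a standard setting in nonlinear Fourier analysis \cite{AMT}, and the minimizing property of multi-solitons is known from trace formulas \cite{KT,KV}. To our knowledge, the three results just named are new.

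The paper is arranged as follows. In Sec.~II, we derive the two bounds for an arbitrary condensate and examine their optimality. In Sec.~III, we evaluate the exchange for identical velocities, different velocities and resonant solitons, and collect the conditions in a phase diagram. Section~IV contains the conclusions.

\section{The tunneling behavior of bright solitons in an arbitrary condensate}

We consider a cigar-shaped condensate with negligible axial trapping. In the units of \cite{Zhao}, it obeys the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
iU_t=-U_{xx}-2|U|^2U .
\end{equation}
The initial state is any smooth, rapidly decaying (Schwartz) function, and the solution remains of this type. The atom numbers on the two sides of a point $x$ are
\begin{equation*}
N_1(x,t)=\int_{-\infty}^x|U|^2dx',\qquad N_2(x,t)=\int_x^{\infty}|U|^2dx',\qquad N=N_1+N_2 .
\end{equation*}
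The solitons in $U$ are identified through the Zakharov-Shabat problem
\begin{equation}\label{zs}
\psi_x=\begin{pmatrix}\lambda/2&U\\-\bar U&-\lambda/2\end{pmatrix}\psi,\qquad \re\lambda\ge0 .
\end{equation}
Its Jost solutions are $e^{\lambda x/2}(p_1,q_1)^T$ and $e^{-\lambda x/2}(q_2,p_2)^T$, where $(p_1,q_1)\to(1,0)$ as $x\to-\infty$ and $(p_2,q_2)\to(1,0)$ as $x\to+\infty$. We use three standard facts of inverse scattering theory \cite{ZS,FT}.

(a) The functions $p_i,q_i$ are analytic for $\re\lambda>0$ and continuous up to the imaginary axis, where $|p_i|^2+|q_i|^2=1$. As $|\lambda|\to\infty$ in the closed half-plane, locally uniformly in $x$,
\begin{equation}\label{asy}
p_i=1-\frac{N_i}{\lambda}+O(\lambda^{-2}),\qquad q_1=-\frac{\bar U}{\lambda}+O(\lambda^{-2}),\qquad q_2=-\frac{U}{\lambda}+O(\lambda^{-2}).
\end{equation}

(b) An eigenvalue $\kappa_j$, with $\re\kappa_j>0$, is a point at which the two Jost solutions are proportional. It is conserved, and
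\begin{equation}\label{eig}
q_2=-\gamma_jp_1,\quad p_2=-\gamma_jq_1\quad\text{at }\lambda=\kappa_j,\qquad \gamma_j=b_je^{\kappa_jx+i\kappa_j^2t},
\end{equation}
with a constant $b_j\neq0$. It describes a soliton of amplitude $\re\kappa_j$ and velocity $2\operatorname{Im}\kappa_j$.

(c) For any distinct $\kappa_1,\dots,\kappa_n$ with positive real parts and any nonzero $b_1,\dots,b_n$, there is an $n$-soliton solution $U^s$ with these data. It contains $N^s=2\sum_j\re\kappa_j$ atoms.

We select any $n\geq1$ distinct eigenvalues of the initial state, and let $U^s$ be the $n$-soliton with the same $\kappa_j$ and $b_j$. Repeated eigenvalues are treated in Sec.~III~C. A superscript $s$ marks the quantities of $U^s$. The conserved number $N_r=N-N^s$ counts the radiation, together with any solitons that were not selected. Let $\one=(1,\dots,1)^T$, $\gamma=(\gamma_1,\dots,\gamma_n)^T$, $\Gamma=\operatorname{diag}(\gamma_j)$, $K=\operatorname{diag}(\kappa_j)$, and
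\begin{equation}
G_{jk}=\frac1{\kappa_j+\bar\kappa_k},\qquad G_1=\Gamma G\Gamma^\dagger,\qquad H=G+G_1 .
\end{equation}
The matrices $G$, $G_1$ and $H$ are positive definite. The well-known $n$-soliton formulas, which are recovered below, read
\begin{equation}\label{sol}
U^s=\one^\dagger H^{-1}\gamma,\qquad N_1^s=\gamma^\dagger H^{-1}\gamma=\partial_x\ln\det H,\qquad N_2^s=\one^\dagger H^{-1}\one .
\end{equation}
For $n=2$, $\kappa_j=2a_j$ and $b_j=e^{2c_j}$, they give at $x=0$ the result $N_1^s=2(a_1+a_2)+W$ of \cite{Zhao}.

We now state the main results of this section. For all $x$ and $t$, the atom numbers satisfy
\begin{equation}\label{main}
\sqrt{N_1N_1^s}+\sqrt{N_2N_2^s}\ \ge\ N^s ,
\end{equation}
and consequently
\begin{equation}\label{frac}
\left|\frac{N_1(x,t)}{N}-\frac{N_1^s(x,t)}{N^s}\right|\le\varepsilon,\qquad \varepsilon=\sqrt{\frac{N_r}{N}} .
\end{equation}
For all $t$, the wave function satisfies
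\begin{equation}\label{L2}
\big(\sqrt{n+1}-\sqrt n\big)\sqrt{N_r}\ \le\ \|U(\cdot,t)-U^s(\cdot,t)\|_{L^2}\ \le\ \big(\sqrt{n+1}+\sqrt n\big)\sqrt{N_r}.
\end{equation}
The positions and phases in $U^s$ are fixed once by the initial state and are never readjusted. Thus Eq.~(\ref{L2}) also controls the relative phases which drive the tunneling.

\subsection{The behavior of the atom numbers}

Let $\mathcal H$ be the Hardy space of the right half-plane, with
\begin{equation*}
\langle f,g\rangle=\frac1{2\pi}\int_{-\infty}^\infty\overline{f(ik)}\,g(ik)\,dk .
\end{equation*}
Point values are given by $f(\kappa)=\langle(\lambda+\bar\kappa)^{-1},f\rangle$. By (a), the functions $1-p_i$ and $q_i$ belong to $\mathcal H$. If an analytic function behaves as $f=c/\lambda+O(\lambda^{-2})$, closing the contour on the right gives
\begin{equation}\label{pv}
\lim_{k_0\to\infty}\frac1{2\pi}\int_{-k_0}^{k_0}f(ik)\,dk=\frac c2 .
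\end{equation}
On the imaginary axis we have $|1-p_i|^2+|q_i|^2=2\re(1-p_i)$. Equations (\ref{asy}) and (\ref{pv}) therefore give
\begin{equation}\label{norm}
N_i=\|1-p_i\|^2+\|q_i\|^2,\qquad i=1,2 .
\end{equation}

The key step is to regroup these four functions into two vectors of $\mathcal H\oplus\mathcal H$,
\begin{equation*}
A=(A_1,A_2)=(1-p_1,\,-q_2),\qquad B=(B_1,B_2)=(-q_1,\,1-p_2).
\end{equation*}
Then $N_i=\|A_i\|^2+\|B_i\|^2$. We define $\Lambda:\mathcal H\oplus\mathcal H\to\mathbb C^n$ by $(\Lambda f)_j=\gamma_jf_1(\kappa_j)+f_2(\kappa_j)$. The eigenvalue conditions (\ref{eig}) become two linear equations,
\begin{equation}\label{lin}
\Lambda A=\gamma,\qquad \Lambda B=\one .
\end{equation}
The adjoint is $\Lambda^\dagger c=\sum_kc_k\,(\bar\gamma_k,1)/(\lambda+\bar\kappa_k)$, so $\Lambda\Lambda^\dagger=H$. Hence $\mathcal P=\Lambda^\dagger H^{-1}\Lambda$ is the orthogonal projection onto $(\ker\Lambda)^\perp$, and
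\begin{equation}\label{proj}
\mathcal PA=\Lambda^\dagger H^{-1}\gamma,\qquad \mathcal PB=\Lambda^\dagger H^{-1}\one .
\end{equation}
These projections depend only on $\kappa_j$ and $\gamma_j$.

The definitions of $G$ and $G_1$ give
\begin{equation}\label{lyap}
KG+GK^\dagger=\one\one^\dagger,\qquad KG_1+G_1K^\dagger=\gamma\gamma^\dagger=\partial_xH .
\end{equation}
It follows that
\begin{equation}\label{Xi}
\Xi:=H^{-1}(\gamma\gamma^\dagger+\one\one^\dagger)H^{-1}=H^{-1}K+K^\dagger H^{-1},
\end{equation}
and so $\|\mathcal PA\|^2+\|\mathcal PB\|^2=\tr(H\Xi)=2\re\tr K=N^s$. The vectors $A^s,B^s$ of the $n$-soliton have the same projections (\ref{proj}). By (c) and Eq.~(\ref{norm}), their total squared norm is also $N^s$. They must therefore equal their projections:
\begin{equation*}
A^s=\mathcal PA,\qquad B^s=\mathcal PB .
\end{equation*}
In particular $N_1^s=\tr(G_1\Xi)=\gamma^\dagger H^{-1}\gamma$, $N_2^s=\tr(G\,\Xi)=\one^\dagger H^{-1}\one$, and $U^s=\lim_{\lambda\to\infty}\lambda A_2^s=\one^\dagger H^{-1}\gamma$. This is Eq.~(\ref{sol}). We also obtain the minimum principles
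\begin{equation}\label{minp}
N_1^s=\min_{\Lambda f=\gamma}\|f\|^2,\qquad N_2^s=\min_{\Lambda f=\one}\|f\|^2 .
\end{equation}
The differences $\delta A=A-A^s$ and $\delta B=B-B^s$ lie in $\ker\Lambda$. The Pythagorean theorem gives, at every $x$ and $t$,
\begin{equation}\label{pyth}
\|\delta A\|^2+\|\delta B\|^2=N_r .
\end{equation}

Now we apply the Cauchy-Schwarz inequality separately to the left ($i=1$) and right ($i=2$) components:
\begin{equation*}
N^s=\langle A^s,A\rangle+\langle B^s,B\rangle=\sum_{i=1,2}\big(\langle A_i^s,A_i\rangle+\langle B_i^s,B_i\rangle\big)\le\sum_{i=1,2}\sqrt{N_i^sN_i}.
\end{equation*}
This proves Eq.~(\ref{main}). Write $N_1=N\sin^2\Theta$ and $N_1^s=N^s\sin^2\Theta^s$, with angles in $[0,\pi/2]$. Then Eq.~(\ref{main}) says $\cos(\Theta-\Theta^s)\ge\sqrt{N^s/N}$, that is, $|\sin(\Theta-\Theta^s)|\le\varepsilon$. Since $\sin^2\Theta-\sin^2\Theta^s=\sin(\Theta+\Theta^s)\sin(\Theta-\Theta^s)$, Eq.~(\ref{frac}) follows.

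\subsection{The behavior of the wave function}

Next, we fix $t$ and follow the left part of Eq.~(\ref{pyth}) as the dividing point moves,
\begin{equation*}
\rho(x)=\|\delta A_1\|^2+\|\delta B_1\|^2 .
\end{equation*}
By Eq.~(\ref{norm}), $\rho\le(\sqrt{N_1}+\sqrt{N_1^s})^2$ and $N_r-\rho\le(\sqrt{N_2}+\sqrt{N_2^s})^2$. Hence $\rho(-\infty)=0$ and $\rho(+\infty)=N_r$.

We drop the index $1$ on $p_1,q_1$, and write $\delta U=U-U^s$, $\delta p=p-p^s$, $\delta q=q-q^s$. For $\lambda=ik$, Eq.~(\ref{zs}) reads $p_x=Uq$ and $q_x=-ikq-\bar Up$. Also $|\delta p|^2+|\delta q|^2=2-2\re(\bar p^sp+\bar q^sq)$. Differentiation gives
\begin{equation*}
\partial_x\big(|\delta p|^2+|\delta q|^2\big)=-2\re\big[\delta U\,(\bar p^sq-q^s\bar p)\big]
=-2\re\Big[\delta U\Big(\delta q+(\bar p^s-1)\,\delta q-q^s\,\overline{\delta p}\Big)\Big].
\end{equation*}
We integrate over a finite $x$ interval and over $|k|\le k_0$, divide by $2\pi$, and let $k_0\to\infty$. The limit is justified by Eq.~(\ref{asy}), which is uniform on the interval. By Eq.~(\ref{pv}), the term $\delta q$ integrates to $-\overline{\delta U}/2$. The other two terms are $O(k^{-2})$ and give inner products. The result is
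\begin{equation}\label{rho}
\rho_x=|\delta U|^2-2\re(\delta U\,E),\qquad E=\langle A_1^s,\delta B_1\rangle-\langle\delta A_1,B_1^s\rangle .
\end{equation}

Because $\delta A$ and $\delta B$ lie in $\ker\Lambda$, we can write
\begin{equation*}
E=\big\langle(1-\mathcal P)(A_1^s,0),\,\delta B\big\rangle-\big\langle\delta A,\,(1-\mathcal P)(B_1^s,0)\big\rangle .
\end{equation*}
Together with Eq.~(\ref{pyth}), this gives
\begin{equation}\label{E}
|E|^2\le N_r\,\omega(x),\qquad \omega=\|(1-\mathcal P)(A_1^s,0)\|^2+\|(1-\mathcal P)(B_1^s,0)\|^2 .
\end{equation}
The weight $\omega$ turns out to be a total derivative. For $f=\Lambda^\dagger c$ we have $\|f_1\|^2=c^\dagger G_1c$ and $\Lambda(f_1,0)=G_1c$. Therefore $\|(1-\mathcal P)(f_1,0)\|^2=c^\dagger Sc$, where
\begin{equation*}
S=G_1-G_1H^{-1}G_1=G_1H^{-1}G=GH^{-1}G_1 .
\end{equation*}
Taking $c=H^{-1}\gamma$ and $c=H^{-1}\one$, and using Eqs.~(\ref{Xi}) and (\ref{lyap}), we find
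\begin{align*}
\omega=\tr(S\,\Xi)&=\tr\big(G_1H^{-1}GH^{-1}K\big)+\tr\big(GH^{-1}G_1K^\dagger H^{-1}\big)\\
&=\tr\big[H^{-1}GH^{-1}(KG_1+G_1K^\dagger)\big]=-\partial_x\tr\big(GH^{-1}\big).
\end{align*}
As $x\to-\infty$, $\Gamma\to0$ and $GH^{-1}$ tends to the identity. As $x\to+\infty$, $\Gamma^{-1}\to0$, and $H^{-1}\preceq G_1^{-1}\to0$. (The sign $\preceq$ denotes the order of Hermitian matrices.) Thus
\begin{equation}\label{count}
\int_{-\infty}^\infty\omega\,dx=n ,
\end{equation}
whatever the amplitudes, velocities and positions are. Integrating Eq.~(\ref{rho}) over the line and using Eqs.~(\ref{E}) and (\ref{count}), we obtain
\begin{equation*}
\Big|\,\|\delta U\|_{L^2}^2-N_r\Big|\le2\sqrt{nN_r}\,\|\delta U\|_{L^2}.
\end{equation*}
Solving these two quadratic inequalities for $\|\delta U\|_{L^2}$ proves Eq.~(\ref{L2}).

\subsection{An analysis of the optimality of the bounds}

How much can these bounds be improved? Let $U$ be an $(n+1)$-soliton, and select only its first $n$ eigenvalues. Then $N_r=2\re\kappa_{n+1}$ can take any positive value.

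Firstly, fix $x$ and $t$, and let $b_{n+1}\to\infty$ and $b_1,\dots,b_n\to0$. The extra soliton moves far to the left and all the others far to the right. By Eq.~(\ref{leak}) below, $N_1\to N_r$ and $N_1^s\to0$, while $N_2$ and $N_2^s$ tend to $N^s$. Equation (\ref{main}) becomes an equality in the limit, so it is sharp for every $n$ and every radiation fraction.

Secondly, take distinct real $\kappa_j\in[1,1+\delta]$, and send the mutual distances at $t=0$ to infinity. The profile approaches a sum of single solitons, in which soliton $k$ displaces soliton $j$ by $\pm\kappa_j^{-1}\ln|(\kappa_j+\kappa_k)/(\kappa_j-\kappa_k)|$ \cite{FT}. Each hump of $U^s$ is then at least $(1+\delta)^{-1}\ln(2/\delta)$ away from the corresponding hump of $U$. Letting $\delta\to0$ afterwards, the overlap of $U$ and $U^s$ vanishes, and
\begin{equation*}
\|U-U^s\|^2_{L^2}/N_r\to2n+1 .
\end{equation*}
Since $(\sqrt{n+1}+\sqrt n)^2<4n+2$, the upper constant in Eq.~(\ref{L2}) is within a factor $\sqrt2$ of the best possible one for every $n$. The error of the wave function must thus grow with $n$, although the error (\ref{frac}) of the atom fraction does not.

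As an example, consider the state $U(x,0)=a\,\mathrm{sech}\,x$ produced by an interaction quench, with $a=n+\alpha$ and $|\alpha|<1/2$. Its eigenvalues are $\kappa_j=2a+1-2j$, $j=1,\dots,n$ \cite{SY}. Hence $N=2a^2$, $N_r=2\alpha^2$ and $\varepsilon=|\alpha|/a$. A quench aimed at a two-soliton but giving $a=2.02$ follows its two-soliton law to within $1\%$ of the atoms, at every point and for all times.

\section{A systematic discussion of the atom exchange}

Section II reduces the tunneling in a general condensate to the explicit function $N_1^s$. We now ask how much this function can vary. We write $\gamma_j=r_je^{i\theta_j}$ and $R=\operatorname{diag}(r_j)$.

\subsection{The case of solitons with identical velocities}

In the common rest frame all $\kappa_j$ are real. At a fixed point the moduli $r_j=|b_j|e^{\kappa_jx}$ are constant, and the phases rotate as $\theta_j=\arg b_j+\kappa_j^2t$. For $r=(r_1,\dots,r_n)$ we define
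\begin{equation}\label{Phi}
\Phi(r)=\inf\Big\{\one^\dagger(G+R^2Z)^{-1}\one\ :\ Z\text{ real diagonal},\ Z\preceq G,\ G+R^2Z\succ0\Big\}.
\end{equation}
This is a convex problem in $n$ real variables, and it contains no phases. We will prove that, for every $n$ and any overlap of the solitons,
\begin{equation}\label{env}
\max_\theta N_1^s=\Phi(1/r),\qquad \min_\theta N_1^s=N^s-\Phi(r),
\end{equation}
where $1/r=(1/r_1,\dots,1/r_n)$. The tunneling amplitude is therefore exactly $\Phi(r)+\Phi(1/r)-N^s$. Only phase differences enter $N_1^s$. If the $n-1$ frequencies $\kappa_j^2-\kappa_1^2$ are rationally independent, Kronecker's theorem shows that both extremes are approached at arbitrarily late times. This condition always holds for $n=2$, and it holds for almost all amplitudes when $n>2$.

Equation (\ref{sol}) gives $N_1^s=\one^\dagger[G+\Gamma^{-1}G(\Gamma^{-1})^\dagger]^{-1}\one$, which is $N_2^s$ with $\gamma_j$ replaced by $1/\gamma_j$. It is thus enough to prove $\max_\theta N_2^s=\Phi(r)$. One direction is immediate. If $Z\preceq G$, then $H\succeq G+\Gamma Z\Gamma^\dagger=G+R^2Z$, so $N_2^s\le\Phi(r)$ for all phases. Bounds of this type are familiar from the structured singular value in control theory, where they are in general not attained \cite{Doyle}. Here the bound is attained, because of the following property of the Cauchy matrix $G$.

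\emph{Let $M=G+D-\epsilon\one\one^\dagger$, with $D$ real diagonal and $\epsilon$ real. If $X\succeq0$ and $MX=0$, then there is a vector $y\in\mathbb C^n$ with $My=0$ and $|y_j|^2=X_{jj}$ for all $j$.}

To prove it, let $\Pi(\lambda)=\prod_k(\lambda+\kappa_k)$, and associate with each vector $y$ a polynomial $P$ through
\begin{equation*}
\frac{P(\lambda)}{\Pi(\lambda)}=\sum_k\frac{y_k}{\lambda+\kappa_k}-\epsilon\sum_ky_k,\qquad y_j=\frac{P(-\kappa_j)}{\Pi'(-\kappa_j)} .
\end{equation*}
The null vectors of $M$ correspond exactly to the polynomials of degree at most $n$ that satisfy two conditions:
\begin{enumerate}
\item[(i)] $P/\Pi=f_0+f_1/\lambda+O(\lambda^{-2})$ with $f_0=-\epsilon f_1$. This is a linear homogeneous condition on the coefficients of $\lambda^n$ and $\lambda^{n-1}$ in $P$.
\item[(ii)] $P(\kappa_j)=\mu_jP(-\kappa_j)$ for all $j$, where $\mu_j=-D_{jj}\Pi(\kappa_j)/\Pi'(-\kappa_j)$.
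\end{enumerate}
We may assume $X\ne0$. Write $X=\sum_iy^{(i)}y^{(i)\dagger}$ with nonzero null vectors $y^{(i)}$, and let $P_i$ be their polynomials. The polynomial $P_i(\lambda)P_l(-\lambda)-P_i(-\lambda)P_l(\lambda)$ is odd, so its degree is at most $2n-1$. By (ii) it vanishes at the $2n$ points $\pm\kappa_j$. Hence it is zero.

Write $P_i=P_0Q_i$, where $P_0$ is the greatest common divisor. Then $Q_i(-\lambda)Q_l(\lambda)=Q_i(\lambda)Q_l(-\lambda)$, and there are polynomials $h_l$ with $\sum_lh_lQ_l=1$. Multiplying by $h_l(\lambda)$ and summing over $l$ gives $Q_i(-\lambda)=\sigma(\lambda)Q_i(\lambda)$, with one polynomial $\sigma$ for all $i$. Comparison of degrees shows that $\sigma$ is constant. Some $Q_i(0)$ is nonzero, so $\sigma=1$. Therefore $Q_i(\lambda)=T_i(\lambda^2)$ for polynomials $T_i$.

The polynomial $\sum_i|T_i(s)|^2$ is nonnegative for real $s$. By keeping one root from each conjugate pair and half of each real root, we can write it as $|T(s)|^2$ with $\deg T=\max_i\deg T_i$. We claim that $P=P_0(\lambda)T(\lambda^2)$ satisfies both conditions. For each $j$ some $T_i(\kappa_j^2)$ is nonzero, so $P_0$ satisfies (ii), and then so does $P$. Moreover, $P$ differs from a multiple of a $P_i$ of highest degree by a polynomial of degree at most $n-2$, so (i) holds. The null vector $y$ belonging to $P$ has $|y_j|^2=\sum_i|y_j^{(i)}|^2=X_{jj}$, which proves the property.

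We now construct the extreme phases. Let $c_*$ be the smallest $c$ for which there is a real diagonal $Z$ with
\begin{equation*}
M_1=cG+R^2Z-\one\one^\dagger\succeq0,\qquad M_2=cG-Z\succeq0 .
\end{equation*}
The dual of this semidefinite program maximizes $\one^\dagger X\one$ over $X,Y\succeq0$, subject to $Y_{jj}=r_j^2X_{jj}$ and $\tr[G(X+Y)]=1$. Both programs are strictly feasible: take $Z=0$ with large $c$ in the first, and $(X,Y)$ proportional to $(I,R^2)$ in the second. By the duality theorem \cite{VB}, both optima are then attained and equal, and at the optimum $M_1X=M_2Y=0$.

The diagonal entries of $M_1$ and $M_2$ give $c_*(1+r_j^2)G_{jj}\ge1$. Thus $c_*>0$ and $X\ne0$. For the optimal $Z$ and any $c>c_*$, the matrix $Z/c$ is admissible in Eq.~(\ref{Phi}) and gives a value at most $c$. Hence $\Phi(r)\le c_*$.

Applying the above property to $M_1/c_*$ and $M_2/c_*$, we get null vectors $y\ne0$ of $M_1$ and $z$ of $M_2$ with $|z_j|=r_j|y_j|$. We choose the phases $\theta_j$ so that $z=\Gamma^\dagger y$. The terms containing $Z$ then cancel in
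\begin{equation*}
0=y^\dagger M_1y+z^\dagger M_2z=c_*\,y^\dagger Hy-|\one^\dagger y|^2 .
\end{equation*}
Since $|\one^\dagger y|^2\le(\one^\dagger H^{-1}\one)(y^\dagger Hy)$, these phases give $N_2^s\ge c_*\ge\Phi(r)$. This completes the proof of Eq.~(\ref{env}).

For two solitons the extremes occur at relative phase $0$ or $\pi$, as the formula of \cite{Zhao} shows. This fails already for three. Take $\kappa=(1,2,3)$, $r=(1,\frac12,\frac12)$ and $Z=\operatorname{diag}(5,-1,1)/60$. Then $G-Z=gg^T$ with $g=(5,4,3)^T/\sqrt{60}$, and
\begin{equation*}
C=G+R^2Z=\frac1{60}\begin{pmatrix}35&20&15\\20&59/4&12\\15&12&41/4\end{pmatrix}\succ0,\qquad C^{-1}\one=\frac{12}7\begin{pmatrix}1\\-12\\16\end{pmatrix}.
\end{equation*}
Because $H=C+(\Gamma g)(\Gamma g)^\dagger$, we have $N_2^s\le\one^\dagger C^{-1}\one=60/7$. Equality holds exactly when $(\Gamma g)^\dagger C^{-1}\one=0$, that is, when
\begin{equation*}
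5e^{i\theta_1}-24e^{i\theta_2}+24e^{i\theta_3}=0 .
\end{equation*}
The three terms close into a nondegenerate triangle with sides $5$, $24$, $24$. The maximum $60/7$ is therefore attained, but not by any combination of in-phase and out-of-phase solitons.

\subsection{The case of solitons with different velocities}

Equations (\ref{frac}) and (\ref{L2}) hold for any velocities, including throughout collisions. The moduli $r_j$ now vary in time, and we do not claim Eq.~(\ref{env}). However, the exchange can be bounded in closed form. Divide the solitons in any way into a left group $I_1$ and a right group $I_2$, and set
\begin{equation*}
\ell_j=\sqrt{2\re\kappa_j}\,\prod_{k}\left|\frac{\kappa_j+\bar\kappa_k}{\kappa_j-\kappa_k}\right| ,
\end{equation*}
where $k$ runs over the other members of the group containing $j$. Then
\begin{equation}\label{leak}
-\Big(\sum_{j\in I_1}\frac{\ell_j}{r_j}\Big)^2\ \le\ N_1^s-2\sum_{j\in I_1}\re\kappa_j\ \le\ \Big(\sum_{k\in I_2}\ell_kr_k\Big)^2 .
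\end{equation}

To see this, we insert a trial function into Eq.~(\ref{minp}). Let $\beta=\prod_{j\in I_1}(\lambda-\kappa_j)/(\lambda+\bar\kappa_j)$. It has modulus one on the imaginary axis, and Eq.~(\ref{pv}) gives $\|1-\beta\|^2=2\sum_{j\in I_1}\re\kappa_j$. For $k\in I_2$, let $\beta_k$ be the same product taken over $I_2\setminus\{k\}$, and put
\begin{equation*}
h(\lambda)=\sum_{k\in I_2}\gamma_k\,\frac{2\re\kappa_k}{\lambda+\bar\kappa_k}\,\frac{\beta_k(\lambda)}{\beta_k(\kappa_k)} .
\end{equation*}
Then $h(\kappa_k)=\gamma_k$ for $k\in I_2$, and $\|h\|\le\sum_{k\in I_2}\ell_kr_k$. The pair $f=(1-\beta,\beta h)$ satisfies $\Lambda f=\gamma$, which gives the upper bound. Exchanging the two groups and the two components, and replacing $\gamma_j$ by $1/\gamma_j$, gives the corresponding upper bound on $N_2^s=N^s-N_1^s$. This is the lower bound in Eq.~(\ref{leak}).

\subsection{The case of solitons with identical profiles and velocities}

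The resonant interaction of \cite{Zhao} corresponds to a double eigenvalue. The bounds of Sec.~II cover this case if $n$ counts multiplicities. Suppose that the Wronskian of the Jost solutions vanishes to order at least $m$ at $\kappa$. Then Eq.~(\ref{eig}) is replaced by
\begin{equation*}
(q_2,p_2)+b(\lambda)e^{\lambda x+i\lambda^2t}(p_1,q_1)=O\big((\lambda-\kappa)^m\big),
\end{equation*}
where $b$ is a polynomial with $b(\kappa)\neq0$. Indeed, $b$ can be chosen to satisfy this at $x=t=0$, and the relation is propagated by the Lax pair, which is entire in $\lambda$. The comparison solution $U^s$ is the multiple-pole soliton with these data \cite{KT,ADM}, which contains $2m\re\kappa$ atoms for each such eigenvalue.

We now let $K$ consist of lower triangular Jordan blocks, and let $\one$ have the entry $1$ at the first place of each block and $0$ elsewhere. Then $f(K)\one$ lists the relevant Taylor coefficients of $f$. We set
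\begin{equation*}
\Gamma=b(K)e^{Kx+iK^2t},\qquad\gamma=\Gamma\one,\qquad \Lambda f=f_1(K)\gamma+f_2(K)\one,\qquad G=\int_0^\infty e^{-Ks}\one\one^\dagger e^{-K^\dagger s}ds\succ0 .
\end{equation*}
Elements of $\mathcal H$ are isometric Laplace transforms of functions in $L^2(0,\infty)$. Therefore the two components of $\Lambda$ again have the Gram matrices $G_1=\Gamma G\Gamma^\dagger$ and $G$. Equations (\ref{lin}) and (\ref{lyap}) still hold, and $\Gamma^{\pm1}\to0$ as $x\to\mp\infty$. Sections II~A and II~B used only these properties, so Eqs.~(\ref{main})--(\ref{L2}) hold unchanged. In particular, the errors do not grow near or at resonance.

\subsection{A phase diagram for the atom exchange}

Finally, we return to a condensate whose selected solitons have distinct real $\kappa_j$. Following \cite{Zhao}, we measure tunneling across the point $x$ by the range of the relative imbalance,
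\begin{equation*}
\eta=\sup_t\frac{N_1-N_2}N-\inf_t\frac{N_1-N_2}N ,
\end{equation*}
and call it visible if $\eta$ exceeds a threshold $\eta_c$, which is $5\%$ in \cite{Zhao}. Combining Eqs.~(\ref{frac}) and (\ref{env}), we obtain
\begin{equation}\label{eta}
\eta^s-4\varepsilon\le\eta\le\eta^s+4\varepsilon,\qquad \eta^s=\frac{2\,[\Phi(r)+\Phi(1/r)-N^s]}{N^s}.
\end{equation}
The upper bound always holds. The lower bound holds for rationally independent frequencies, and then it also holds on every time interval $[t_0,\infty)$.

The plane of the two conserved numbers $(\eta^s,\varepsilon)$ thus splits into three regimes. When $\eta^s>\eta_c+4\varepsilon$ and the frequencies are independent, tunneling is visible and remains so forever, since the radiation cannot damp it below the threshold. When $\eta^s\le\eta_c-4\varepsilon$, tunneling is never visible. Between them lies a strip in which Eq.~(\ref{eta}) does not decide, and this strip closes as $\varepsilon\to0$.

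The critical distance can also be bounded explicitly for any $n$. Define nominal centers $x_j$ by $|b_j|=e^{-\kappa_jx_j}$. They differ from the positions of well separated humps by the displacements given in Sec.~II~C. Suppose that $x_j\le x-d/2$ for $j\in I_1$ and $x_j\ge x+d/2$ for $j\in I_2$. With $L_i=\sum_{j\in I_i}\ell_j$ and $\kappa_0=\min_j\kappa_j$, Eq.~(\ref{leak}) gives $\eta^s\le2(L_1^2+L_2^2)e^{-\kappa_0d}/N^s$. If $4\varepsilon<\eta_c$, tunneling between the two groups is therefore invisible at all times whenever
\begin{equation}
d\ \ge\ \frac1{\kappa_0}\ln\frac{2\,(L_1^2+L_2^2)}{N^s(\eta_c-4\varepsilon)} .
\end{equation}

\section{Conclusion and Discussion}

We have shown that the atom exchange between bright solitons is not restricted to the exact two-soliton solution. Any localized condensate follows the tunneling law of its own $n$ solitons at all times, with an error of at most $\sqrt{N_r/N}$ in the atom fraction. Its wave function stays within $(\sqrt{n+1}+\sqrt n)\sqrt{N_r}$ of the $n$-soliton. Both statements hold for arbitrary radiation, overlap, velocities and eigenvalue multiplicities.

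Furthermore, we have determined the exact tunneling amplitude for any number of bound solitons with distinct amplitudes. Together with the error bound, this gives a phase diagram whose boundaries are proved for condensates with radiation.

The results rely on the integrability of Eq.~(\ref{nls}), so traps, transverse corrections and losses are not covered. The wave function bound is stated in terms of $N_r$ and only in $L^2$, and it does not replace the results of \cite{KT} in other Sobolev norms. It would be interesting to find the best constant in Eq.~(\ref{L2}), and an exact counterpart of Eq.~(\ref{env}) for solitons in relative motion.

\end{document}
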